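\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{\mathbf{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Critical zeros of shifted combinations]{The sharp exponent for critical zeros of shifted combinations of the Riemann $\Xi$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary 11M26, Secondary 11M06, 33C15.\\
\textit{Keywords and phrases.} Riemann $\Xi$-function, vertical shifts, critical zeros, branching random walk.}

\begin{abstract}
The integral attached to the general theta transformation formula yields infinitely many critical zeros for absolutely convergent combinations of bounded vertical shifts of the completed zeta function, with or without confluent hypergeometric weights. We prove that every such combination has at least $T(\log T)^{4\sqrt5-8-o(1)}$ critical zeros with ordinates in $[T,2T]$. The exponent $4\sqrt5-8=0.9442\ldots$ is shown to be best possible. In particular, Selberg's positive proportion theorem fails in this class, even for arbitrarily small perturbations of the zeta function itself. The results are unconditional.
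\end{abstract}
\maketitle

\section{Introduction}
Let $\alpha,\beta>0$ with $\alpha\beta=1$, and let $z\in\mathbb C$. The general theta transformation formula says that the left side of
\begin{multline}\label{theta}
\sqrt\alpha\bigg(\frac{e^{-z^2/8}}{2\alpha}-e^{z^2/8}\sum_{n=1}^\infty e^{-\pi\alpha^2n^2}\cos(\sqrt\pi\alpha nz)\bigg)\\
=\frac{e^{-z^2/8}}{\pi}\int_{-\infty}^\infty\frac{\Xi(t/2)}{1+t^2}\,\alpha^{-it/2}\,{}_1F_1\Big(\frac{1-it}4;\frac12;\frac{z^2}4\Big)dt
\end{multline}
is unchanged by $(z,\alpha)\mapsto(iz,\beta)$. Here $\Xi(t)=-\frac12(t^2+\frac14)\eta(\frac12+it)$ and $\eta(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. The representation \eqref{theta} is due to Dixit \cite{D}. Its case $z=0$ underlies Hardy's proof \cite{Ha} that $\zeta(s)$ has infinitely many zeros on the critical line. Discussing a companion integral, Dixit asked what the additional parameter can reveal.

The answers found so far concern vertical shifts. Throughout, $(c_j)$ is a real sequence with $0<\sum|c_j|<\infty$, and $(\lambda_j)$ is a bounded sequence of distinct real numbers. Put
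\begin{equation*}
G_z(t):=\sum_jc_j\,\eta\big(\tfrac12+i(t+\lambda_j)\big)\operatorname{Re}{}_1F_1\Big(\frac14-\frac{i(t+\lambda_j)}2;\frac12;\frac{z^2}4\Big).
\end{equation*}
Dixit, Robles, Roy and Zaharescu \cite{DRRZ} proved the following for $z=0$. Dixit, Kumar, Maji and Zaharescu \cite{DKMZ} obtained the general statement from \eqref{theta}.

\medskip
\textit{Suppose that the $c_j$ are non-zero, that $(\lambda_j)$ attains its bounds, and that $|\operatorname{Re}z|,|\operatorname{Im}z|<\sqrt{\pi/2}$. Then $G_z$ has infinitely many real zeros.}

\medskip
Ribeiro and Yakubovich \cite{RY} extended this to other Dirichlet series. The best count we know of is that of Ribeiro \cite{R}, who found $\gg\sqrt T/\log T$ zeros up to height $T$ for symmetric combinations and small real $z$.

For $\zeta(s)$ itself, Hardy's theorem was followed by the bound $\gg T$ of Hardy and Littlewood \cite{HL} and by Selberg's positive proportion $\gg T\log T$ \cite{S}. The proportion is now known to exceed two thirds \cite{AF}. Selberg also treated finite combinations of Dirichlet $L$-functions (see \cite{Re}), but that theorem does not cover $G_z$, as is noted in \cite{R}. Our two theorems determine how far this progression can be carried for the whole class.

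\begin{theorem}\label{lower}
Let $z\in\mathbb C$ be such that $z^2/(4\pi i)$ is not an odd integer. As $T\to\infty$, the function $G_z$ changes sign in $[T,2T]$ at least
\begin{equation*}
T(\log T)^{4\sqrt5-8-o(1)}
\end{equation*}
times.
\end{theorem}

For the excluded $z$, Kummer's transformation shows that $G_z$ vanishes identically. The exponent cannot be increased.

\begin{theorem}\label{upper}
Let $0<\epsilon_0<1$. There are distinct $\lambda_j\in(0,\epsilon_0)$ and positive $c_j$ with $\sum c_j<\epsilon_0$ such that, along a sequence $T\to\infty$, the function
\begin{equation}\label{pert}
\eta(s)+\sum_jc_j\,\eta(s+i\lambda_j)
\end{equation}
has $T(\log T)^{4\sqrt5-8+o(1)}$ zeros $\frac12+it$ with $T\le t\le 2T$, counted with multiplicity.
\end{theorem}

For small $\epsilon_0$, the first term of \eqref{pert} dominates on $\operatorname{Re}s=3$ and $\operatorname{Re}s=-2$. The argument principle then gives $\sim\frac T{2\pi}\log T$ zeros between these lines with ordinates in $[T,2T]$. So the proportion on the critical line tends to zero along the sequence.

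We write
\begin{equation*}
a:=\sqrt5-2,\qquad\text{so that}\qquad 4a=1-a^2=4\sqrt5-8.
\end{equation*}
The exponent has a simple heuristic explanation. A suitable combination of shifts of Hardy's function $Z(t)$ oscillates with frequency only $(\log T)^b$, and yet has typical size $(\log T)^{b/4}$. When it is added to $Z(t)$, it hides the zeros of $Z(t)$ except where $Z(t)$ is equally large. This happens with probability $(\log T)^{-b^2/16}$. The two sources of zeros balance when $b=1-b^2/16$, that is, when $b=4a$.

Several ideas in the proofs are borrowed. Sign changes are detected by comparing weighted means of a function and of its modulus, as in \cite{HL,S}. The description of Euler products by branching random walks goes back to \cite{FHK,ABH}. The variational problem in Section 4 is that of the generalized random energy model \cite{DG}. Conditioning on small primes through polynomial approximation follows \cite{Har,ABR}, and \cite{ABR} also combines it with the twisted fourth moment.

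Section 2 contains notation and standard estimates. Section 3 gives conditional second and fourth moments of local averages of $Z(t)$. Theorem \ref{lower} is proved in Section 4, and Theorem \ref{upper} in Sections 5 and 6. Section 7 lists some questions that remain.

\section{Preliminary results}
Let $Z(t)=e^{i\theta(t)}\zeta(\frac12+it)$ be Hardy's function. Then $G_z(t)=\sum c_jW(t+\lambda_j)Z(t+\lambda_j)$, where
\begin{equation*}
W(t)=\pi^{-1/4}\big|\Gamma(\tfrac14+\tfrac{it}2)\big|\operatorname{Re}{}_1F_1\big(\tfrac14-\tfrac{it}2;\tfrac12;\tfrac{z^2}4\big).
\end{equation*}
The function $y(z)=e^{-z^2/8}{}_1F_1(\frac14-\nu;\frac12;\frac{z^2}4)$ solves $y''+(\nu-z^2/16)y=0$ with $y(0)=1$, $y'(0)=0$. By Gronwall's inequality it equals $\cos(z\sqrt\nu)+O_z(|\nu|^{-1/2}e^{|\operatorname{Im}z\sqrt\nu|})$. Hence the last factor of $W(t)$ is
\begin{equation*}
A_0e^{A_1\sqrt t}\big(\cos(A_2\sqrt t+A_3)+O(t^{-1/2})\big)
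\end{equation*}
with real constants $A_i$. The main term vanishes identically only for the excluded $z$.

Consequently, for $t\in[T/2,4T]$ outside an \emph{exceptional set} of measure $O(T^{7/8})$, and for bounded $x$, we have $W(t+x)/W(t)=e^{-\pi x/4}+O(T^{-1/4})$. Since $Z(t)\ll t^{1/5}$, it follows that
\begin{equation}\label{reduce}
\frac{e^{\pi x/4}G_z(t+x)}{W(t)}=\int Z(t+x+h)\,d\mu(h)+O(T^{-1/20}),
\end{equation}
where $\mu$ is the measure with mass $c_je^{-\pi\lambda_j/4}$ at $\lambda_j$. For $z=0$ the exceptional set is empty.

\subsection*{Notation}
Fix a large integer $K$, let $T\to\infty$, and put
\begin{equation*}
\e=K^{-1/2},\quad L=\log T,\quad B=\lfloor L^{1/(K+1)}\rfloor,\quad \La=B^K,\quad X=e^\La.
\end{equation*}
We write $U\lesssim V$ if $U\le\La^{C\e}V$ for large $T$, with $C$ \emph{absolute}. Constants in $O(\e)$ are also absolute. Other implied constants may depend on $K$ and on all fixed data. A quantity is \emph{negligible} if it is $O(\La^{-100})$. Shifts $h$ lie in a fixed bounded interval.

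The $k$th block of primes, $1\le k\le K$, consists of those with $B^{k-1}<\log p\le B^k$, and we add $2$ to the first block. For a completely multiplicative $\chi$ of modulus one, put
\begin{equation*}
F_k(h)=\prod_{p\text{ in block }k}\big(1-\chi(p)p^{-\frac12-ih}\big)^{-1},\qquad P_k=\log|F_k|,\qquad F=\prod_kF_k.
\end{equation*}
The numbers $k/K$, $0\le k\le K$, are called \emph{levels}. A \emph{profile} is a real function $\sigma$ on $(0,1]$ with a constant value $\sigma(k)$ on each step $(\frac{k-1}K,\frac kK]$. The profile $\sigma_h$ is defined by $\sigma_h(k)=P_k(h)/\log B$. Thus $|F(h)|=\La^{\int_0^1\sigma_h}$.

We use two averages. Under $\M$ we have $\chi(n)=n^{-it}$, where $t/T$ has a fixed smooth probability density supported in $(\frac12,4)$. Under $\E$ the $\chi(p)$ are independent and uniform on the unit circle.

A weight is \emph{tame} if it is a real smooth function of $O(1)$ of the variables $P_k(h)$, and this function and its derivatives of each order are $O(1)$. A \emph{short polynomial} is a sum $\sum d(m,n)\chi(m)\bar\chi(n)$ over integers $m,n\le T^{o(1)}$ composed of primes $\le X$, with $\sum|d(m,n)|\le T^{o(1)}$. Its two averages differ by $O(T^{-1})$.

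\begin{lemma}\label{tame}
For tame $\Psi$ there are real short polynomials $D,D'$ with $|\Psi-D|\le D'$ for all $\chi$, and $\E[D'^2]\ll_A\La^{-A}$ for all $A$. In particular, $\M[\Psi]-\E[\Psi]$ is negligible.
\end{lemma}
\begin{proof}
Truncating the series for $P_k(h)$ to prime powers $\le X^4$ changes it by $O(1/X)$. The truncated sum $P$ satisfies $\E[P^{2n}]\le(Cn\log B)^n$, by Hoeffding's inequality.

The function defining $\Psi$ is within $O_A(B^{-A})$ of a bounded function of exponential type $B^{1/10}$ in each variable. Let $D$ be the Taylor polynomial of the latter of degree $2n-1$, where $n=\lfloor\sqrt B\rfloor$. By Bernstein's inequality, the remainder is at most $(CB^{1/10}/n)^{2n}\sum P^{2n}$, summed over the variables. Adding the two uniform errors to this expression gives $D'$. Both polynomials are short because $X^{O(n)}=T^{o(1)}$.
\end{proof}

\subsection*{Large deviations}
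Computing prime by prime gives, for bounded real $z_i$,
\begin{equation}\label{laplace}
\E\exp\Big(\sum_iz_iP_k(h_i)\Big)=\exp\Big(\frac12\sum_{i,j}z_iz_j\rho_k(h_i-h_j)+O(1)\Big),
\end{equation}
where $\rho_k(x)=\frac12\sum p^{-1}\cos(x\log p)$, summed over block $k$. Different blocks are independent. If $k\ge2$, then \eqref{laplace} holds for complex $z_i\ll B$, with $O(e^{-B/3})$ in place of $O(1)$. By the prime number theorem,
\begin{equation}\label{cov}
\begin{aligned}
\rho_k(x)&=\tfrac12\log B+O(1)&&(x\ll B^{-k}),\\
\rho_k(x)&\ll(|x|B^{k-1})^{-1}+\exp(-B^{(k-1)/3})&&(0<|x|\ll1).
\end{aligned}
\end{equation}

Fix a smooth $\phi$ with $\one_{[-1,1]}\le\phi\le\one_{[-2,2]}$. For a bounded profile $\sigma$, put
\begin{equation}\label{Psi}
\Psi_{\sigma,h}=\prod_k\phi\Big(\frac{P_k(h)-\sigma(k)\log B}{(\log B)^{2/3}}\Big).
\end{equation}
Under the tilt $\exp(2\sigma(k)P_k(h))$, the variable $P_k(h)$ has mean $\sigma(k)\log B+O(1)$ and variance $O(\log B)$. Therefore
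\begin{equation}\label{one}
\E[\Psi_{\sigma,h}]=\La^{-\int_0^1\sigma^2+o(1)}.
\end{equation}
If $r$ is a level, $|h-h'|\ge\La^{-r}$ and $\sigma'$ is another bounded profile, then \eqref{laplace} and \eqref{cov} give
\begin{equation}\label{two}
\E\Big[\Psi_{\sigma,h}\,\La^{2\int_r^1\sigma'\sigma_{h'}}\Big]\lesssim\La^{-\int_0^1\sigma^2+\int_r^1\sigma'^2}.
\end{equation}
In particular, requiring $\sigma_{h'}=\sigma'+o(1)$ on $(r,r']$ reduces \eqref{one} by a factor $\lesssim\La^{-\int_r^{r'}\sigma'^2}$.

Finally, take moments of order $\asymp\log\La$ and apply Sobolev's inequality. With a large absolute $C$, the bounds
\begin{equation*}
|P_k(h)|\le C\e\log\La,\qquad|F_k'(h)/F_k(h)|\le B^{k+1/2}
\end{equation*}
then hold for all $k$ and all complex $h$ within $1/\La$ of the range of shifts, outside a set of probability $O(\La^{-10^4})$ for either average. By Cauchy's inequality this set contributes negligibly below, and we discard it. We call these bounds \emph{regularity}. They imply that, for $h-h'\ll\La^{-r}$,
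\begin{equation}\label{reg}
P_k(h)-P_k(h')=o(1)\quad(k<rK),\qquad\int_0^r(\sigma_h-\sigma_{h'})=O(\e).
\end{equation}
They also show that a single step contributes $O(\e)$ to $\int\sigma_h$, and that $\sigma_h$ lies within $o(1)$ of one of $\La^{o(1)}$ bounded profiles.

\section{Conditional moments of local averages}
Call a real smooth function $u$ \emph{admissible} if it is supported in the range of shifts and $u^{(n)}\ll_n\La^{n+1}$ for all $n\ge0$. It is \emph{local at $h$} if, in addition, its support is within $O(1/\La)$ of $h$. Put $N=\sqrt{t/2\pi}$ and $c_X=\prod_{p\le X}(1-1/p)\asymp1/\La$, and define
\begin{equation*}
y_u(t)=\int u(h)Z(t+h)\,dh,\qquad C(u,v)=2\pi c_X\int u(h)v(h)|F(h)|^2\,dh.
\end{equation*}

\begin{lemma}\label{second}
For tame $\Psi$ and admissible $u,v$, the difference $\M[\Psi y_uy_v]-\E[\Psi C(u,v)]$ is negligible.
\end{lemma}
\begin{proof}
Let $\hat u(x)=\int u(h)e^{ihx}dh$. By \cite[Theorem 4.11]{Ti} and Stirling's formula,
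\begin{equation*}
y_u(t)=e^{i\theta(t)}\sum_{n\le T}n^{-\frac12-it}\,\hat u\big(\log(N/n)\big)+O(T^{-1/3}).
\end{equation*}
Both $\hat u(x)$ and $\hat u'(x)$ are $\ll_A\La(\La/|x|)^A$. The mean value theorem, with Sobolev's inequality in $\log N$, therefore lets us restrict to $n\le T^{2/3}$.

Write $y_uy_v=y_u\overline{y_v}$ and multiply by a short polynomial. The off-diagonal terms have frequency at least $T^{-3/4}$, so integration by parts removes them. The diagonal terms give the same expression averaged by $\E$, with $N$ as a parameter. Using this for $D$ and $D'$ in Lemma \ref{tame}, we are reduced to $\E[\Psi Y_u\overline{Y_v}]$, where $Y_u=\sum\chi(n)n^{-1/2}\hat u(\log(N/n))$. This sum may now be extended to all $n$.

Let $n'$ run over the integers free of primes $\le X$. Then $Y_u=\sum\chi(n')n'^{-1/2}\widehat{uF}(\log(N/n'))$. Averaging $Y_u\overline{Y_v}$ over the primes above $X$ gives
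\begin{equation*}
\sum_{n'}\frac1{n'}\,\widehat{uF}\big(\log(N/n')\big)\,\overline{\widehat{vF}\big(\log(N/n')\big)}.
\end{equation*}
Since $\E|F^{(n)}(h)|^2\ll_n\La^{2n+1}$, only $|\log(N/n')|\le L/10$ matters. In that range, the fundamental lemma of the sieve \cite[Theorem 2.5]{HR} gives $\#\{n'\le x\}=c_Xx(1+O(e^{-B/10}))$. Partial summation and Plancherel's theorem produce $C(u,v)$.
\end{proof}

\begin{lemma}\label{fourth}
Let $\Psi\ge0$ be tame. The following hold up to negligible errors.

\textup{(i)} $\M\big[\Psi\sup_{|x|\le1/L}Z(t+h+x)^4\big]\lesssim\E[\Psi|F(h)|^4]$.

\noindent Next, let $u_j$ be local at $h_j$ for $1\le j\le4$, with all $|h_j-h_l|\le2/B$. Put $y=\prod y_{u_j}$ and $\Pi=\E[\Psi\prod|F(h_j)|]$.

\textup{(ii)} $|\M[\Psi y]|\lesssim\Pi$. If one support is at distance at least $1/\La$ from the other three, then $\M[\Psi y]$ is negligible.

\textup{(iii)} If $h_1-h_2\ll1/\La$, $h_3-h_4\ll1/\La$ and $|h_1-h_3|\ge\La^{-1/2}$, then
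\begin{equation*}
\big|\M[\Psi y]-\E[\Psi C(u_1,u_2)C(u_3,u_4)]\big|\lesssim\La^{-1/2}\Pi.
\end{equation*}
\end{lemma}
\begin{proof}
After translating $t$, we may assume that all shifts have modulus at most $3/B$. Let $\zeta_X(s)=\zeta(s)\prod_{p\le X}(1-p^{-s})$ and $F^*(x)=\overline{F(\bar x)}$. Define
\begin{equation*}
\mathcal Z(x)=\sum_U\prod_jN^{ix_j}F(x_j)\prod_lN^{-ix_l}F^*(x_l)\,
\frac{\prod_{j,l}\zeta_X(1+ix_j-ix_l)}{\zeta_X(2+i\sum_jx_j-i\sum_lx_l)}.
\end{equation*}
Here $U$ runs over the two-element subsets of $\{1,2,3,4\}$, with $j\in U$ and $l\notin U$. The poles at $x_j=x_l$ cancel between terms that differ by interchanging $j$ and $l$.

Hughes and Young \cite[Theorem 1.1]{HY} evaluate the smoothed fourth moment with complex shifts $\ll1/L$ and a twist $(m/n)^{-it}$, where $(m,n)=1$ and $mn\le T^{1/6}$. Their error term is $O(T^{3/4+o(1)}(mn)^{7/8})$. Each of their six main terms is the continuation of a diagonal sum, and so factors over the primes. Summing over the twists in a short polynomial $D$, their theorem reads
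\begin{equation}\label{HY}
\M\Big[D\prod_{j=1}^4Z(t+x_j)\Big]=\M\big[\E[D\mathcal Z(x)]\big]+O(T^{-1/5})\qquad(x_j\ll1/L).
\end{equation}
On the right, $\M$ acts on $N$ only.

The error in \eqref{HY} is holomorphic in $x$. It is at most $T^{o(1)}$ for $|x_j|\le B^{-1/2}$. Indeed, the left side is bounded by the ordinary fourth moment. On the right one uses the form of the main terms in \cite{HY}, and the maximum principle near their poles. Apply Hadamard's three circles theorem on complex lines through $0$. This extends \eqref{HY} to $|x_j|\le3/B$, with error $O(T^{-1/(20K)})$.

By the prime number theorem,
\begin{equation}\label{rough}
\zeta_X(1+w)=1+O\big((|w|\La)^{-1}\big)\qquad(0<|w|\le1,\ \operatorname{Re}w\ll1/\La).
\end{equation}
Suppose that $\operatorname{Im}x_j\ll1/L$. Apply the maximum principle to $\mathcal Z(x+w(1,2,3,4))$ on a circle $|w|\asymp1/L$ on which all differences of coordinates are $\gg1/L$. With regularity, this gives $|\mathcal Z(x)|\lesssim\prod|F(\operatorname{Re}x_j)|$. The same argument bounds the moments of $\mathcal Z(x)$ by powers of $\La$.

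Applying \eqref{HY} to $D'|Z(t+x_j)|^4$ now shows that $D$ may be replaced by $\Psi$. Part (i) follows by subharmonicity, and the first assertion of (ii) follows by integration.

Suppose that $x_1$ stays at distance at least $1/\La$ from the other variables. Group the terms as $\mathcal Z=N^{ix_1}\mathcal Z_++N^{-ix_1}\mathcal Z_-$, according to whether $1\in U$. The poles among $x_2,x_3,x_4$ cancel within each group. By Cauchy's estimate, each derivative of $\E[\Psi\mathcal Z_\pm]$ in $x_1$ costs $O(\La)$. Each integration by parts therefore gains $\La/L\le1/B$. This completes (ii).

In (iii), the terms $U=\{1,2\}$ and $U=\{3,4\}$ are negligible for the same reason. By \eqref{rough} and the maximum principle, the other four add up to $\mathcal K(x_1,x_2)\mathcal K(x_3,x_4)$ with an error $\lesssim\La^{-1/2}\prod|F(h_j)|$, where
\begin{equation*}
\mathcal K(x,x')=2\operatorname{Re}\big(N^{i(x-x')}F(x)\overline{F(x')}\,\zeta_X(1+ix-ix')\big).
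\end{equation*}
Integrate this against $u_1(x)u_2(x')$. The holomorphic part $\zeta_X(1+w)-c_X/w$ is again removed by integration by parts. The polar part gives the Hilbert transform of $N^{ix}u_1(x)F(x)$. The negative frequencies of this function are smaller than any power of $\La$ in every fixed moment. The integral is therefore $C(u_1,u_2)$ up to such an error. The same holds for $u_3,u_4$.
\end{proof}

From now on, $\psi\ge0$ is smooth and supported in $[-1,1]$, with $\int\psi=1$ and $\psi(0)>0$. We put $\psi_\La(h)=\La\psi(\La h)$.

\section{Proof of Theorem \ref{lower}: The lower bound}
Take the density of $t/T$ to be supported in $(1,2)$. Fix a small $\delta$ with $1/\delta\in\mathbb N$. Let $K$ be a multiple of $1/\delta$, so large that every $O(\e)$ below is small compared with $\delta^2$. Put $u=\mu*\psi_\La$, which is admissible.

\subsection{Decomposition of the shifts}
For a level $r$, an \emph{$r$-interval} is an interval $[n\La^{-r},(n+1)\La^{-r})$ with $n\in\mathbb Z$. The $1$-intervals are called \emph{cells}, and we identify a cell with its left endpoint.

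For cells $I,I'$, let $r(I,I')$ be the largest level $r$ at which the $r$-intervals containing them are equal or adjacent. Put $r(I,I')=0$ if there is no such level. With $r=r(I,I')$, we have $I-I'\ll\La^{-r}$, and $|I-I'|\ge\La^{-r-1/K}$ if $r<1$.

A smooth non-negative partition of unity gives $u=\sum u_I$ with $u_I$ local at $I$. Put $m_I=(\La^{-1}\int u_I^2)^{1/2}$. Then
\begin{equation}\label{mass}
\int|u_I|\ll m_I,\qquad\sum_Im_I\ll1,\qquad\max_Im_I\gg1.
\end{equation}
The last bound holds because $u(\lambda_j)=\La(\mu(\{\lambda_j\})\psi(0)+o(1))$ and $u'\ll\La^2$. Discard the cells with $m_I<\La^{-10}$. Their contribution to $y_u$ has mean square $O(\La^{-16})$.

The remaining cells can be partitioned into $\La^{o(1)}$ \emph{families} $S$, each with a number $w_S$ and a profile $0\le d_S\le1$, so that:
\begin{itemize}
\item $m_I\asymp\La^{w_S}$ for $I\in S$;
\item for levels $r\le r'$, each $r$-interval meeting $S$ contains $\asymp\La^{\int_r^{r'}d_S}$ of the $r'$-intervals meeting $S$.
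\end{itemize}
To do this, first sort the cells dyadically by $m_I$. Then, for $k=K-1,\dots,0$ in turn, split each class by sorting its $(k/K)$-intervals dyadically by their number of occupied subintervals at the next level. Later splittings preserve the earlier ones.

For a level $r$, define
\begin{equation*}
v_S(r)=w_S+\max\Big\{\int_r^1\sigma:\ \int_r^{r'}(d_S-\sigma^2)\ge0\text{ for all }r'\in[r,1]\Big\},
\end{equation*}
where the maximum is over profiles. Clearly $v_S(r)\ge w_S$, and $v_S(r)$ is non-increasing in $r$.

\begin{lemma}\label{var}
Let $\vartheta\ge0$. If $\int_r^{r'}(d_S-\sigma^2)\ge-\vartheta$ for all $r'\in[r,1]$, then
\begin{equation}\label{varineq}
w_S+\int_r^1\Big(\sigma+\frac{d_S-\sigma^2}2\Big)\le v_S(r)+\sqrt\vartheta.
\end{equation}
Every maximizer in the definition of $v_S(r)$ satisfies $0\le\sigma\le1$ on $(r,1]$ and $\int_r^1(d_S-\sigma^2)=0$.
\end{lemma}
\begin{proof}
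Replacing $\sigma$ by $\min(|\sigma|,1)$ preserves the hypothesis and does not decrease the left side. Next put $\sigma=0$ on an initial segment carrying an amount $\vartheta$ of $\int\sigma^2$, or everywhere if there is no such segment. This loses at most $\sqrt\vartheta$, by Cauchy's inequality, and makes all the partial integrals non-negative.

Now put $\sigma=1$ on a final segment, chosen so that $\int_r^1(d_S-\sigma^2)=0$. Since $d_S\le1$, the partial integrals remain non-negative. The left side does not decrease, and it now equals $w_S+\int_r^1\sigma$. Averaging $\sigma$ over each step gives a competing profile with the same integral. This proves \eqref{varineq}.

For the last assertion, apply \eqref{varineq} with $\vartheta=0$ to a maximizer $\sigma$ and to $\min(|\sigma|,1)$.
\end{proof}

\subsection{An extremal family}
Choose a family $S$ and a level $s$ maximizing
\begin{equation*}
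m:=as+v_S(s).
\end{equation*}
The level $1$ and \eqref{mass} show that $m\ge a-o(1)$. Let $\sigma_*$ equal $a$ on $(0,s]$, and a maximizer for $v_S(s)$ on $(s,1]$. Let $d$ equal $a^2$ on $(0,s]$ and $d_S$ on $(s,1]$. By Lemma \ref{var},
\begin{equation}\label{tail}
\int_r^1(d-\sigma_*^2)\le0\quad(r\ge s),\qquad\text{with equality at }r=s.
\end{equation}
Fix an $s$-interval $J$ meeting $S$. Let $\cH$ be the set of cells of $S$ in $J$, so that $|\cH|\asymp\La^{\int_s^1d}$.

After deleting a proportion $o(1)$ of $\cH$, we may assume that
\begin{equation}\label{extremal}
\int_0^r\sigma_*+v_{S'}(r)\le m+2\e\qquad\big(I\in\cH,\ I'\in S',\ r=r(I,I')\big)
\end{equation}
for every family $S'$. To see this, suppose that $\int_s^{r'}(d_{S'}-\sigma_*^2)<-1/K$ at some level $r'>s$. Then $\int_s^{r'}d_{S'}<\int_s^{r'}d-1/K$. Count the $r'$-intervals that meet $S'$ in $J$ and its two neighbours. This shows that only a proportion $O(1/B)$ of the cells $I\in\cH$ have $r(I,I')\ge r'$ for some $I'\in S'$. Delete these cells for all such $S'$ and $r'$.

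If now $r\le s$, then \eqref{extremal} follows from the definition of $m$. If $r>s$, join $\sigma_*$ on $(s,r]$ to a maximizer for $v_{S'}(r)$. Lemma \ref{var}, with $\vartheta=1/K$, gives $\int_s^r\sigma_*+v_{S'}(r)\le v_{S'}(s)+2\e$. This again implies \eqref{extremal}.

By \eqref{mass}, $w_S+\int_s^1d\le o(1)$. Hence \eqref{tail} gives, for every level $r\ge s$,
\begin{equation*}
a-o(1)\le as+\int_s^1(\sigma_*-\sigma_*^2)\le as+\frac{r-s}4+\int_r^1(1-d).
\end{equation*}
Since $1-4a=a^2$, this says that
\begin{equation}\label{key}
r-a^2s\ge4a-4\int_r^1(1-d)-o(1).
\end{equation}
The case $r=s$ implies $\int_0^1(1-d)\ge a-o(1)$. We can therefore choose a level $b$ with
\begin{equation}\label{b}
124\delta\le\int_b^1(1-d)\le125\delta.
\end{equation}
Then $\max(b,s)=b+O(\delta)$. Taking $r=\max(b,s)$ in \eqref{key}, we obtain
\begin{equation}\label{exponent}
b-a^2s\ge4a-C\delta
\end{equation}
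with an absolute constant $C$.

\subsection{A single large value dominates}
Put $\sigma=\sigma_*+10\cdot\one_{(1-\delta,1]}$, and
\begin{equation*}
\Psi_I=\Psi_{\sigma,I},\qquad q=\La^{-\int_0^1\sigma^2},\qquad Q=q|\cH|,\qquad A=\La^{m+10\delta}.
\end{equation*}
By \eqref{tail},
\begin{equation}\label{Q}
Q\ge\La^{-a^2s-121\delta}.
\end{equation}
For $I\in\cH$, let $u^I$ be the sum of the $u_{I'}$ with $r(I,I')>1-\delta$. Write $y_I=y_{u^I}$.

If $r(I,I')=r$, then \eqref{two} and \eqref{reg} give
\begin{equation*}
\E[\Psi_I|F(I')|^4]\lesssim q\La^{4\int_0^r\sigma+4(1-r)}.
\end{equation*}
There are $O(\La^{1-r})$ such cells, and $m_{I'}\ll\La^{v_{S'}(r)}$ for $I'\in S'$. Minkowski's inequality, Lemma \ref{fourth}(i) and \eqref{extremal} therefore yield
\begin{equation*}
\M[\Psi_Iy_I^4]^{1/4}\lesssim q^{1/4}\max_{r>1-\delta}\La^{m+10(r-1+\delta)+2(1-r)}=q^{1/4}A.
\end{equation*}
On the other hand, $|u^I|\ge|u_I|$. So Lemma \ref{second} and \eqref{one} give $\M[\Psi_Iy_I^2]\gtrsim qm_I^2\La^{2\int_0^1\sigma}\gtrsim qA^2$. By H\"older's inequality,
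\begin{equation}\label{near}
\M[\Psi_Iy_I^2]\lesssim qA^2,\qquad\M[\Psi_I|y_I|]\gtrsim qA.
\end{equation}

We next show that there is a set $\mathcal B_I$, containing the exceptional set of \eqref{reduce}, such that
\begin{equation}\label{far}
\M[\Psi_I\one_{\mathcal B_I}]\lesssim q\La^{-\delta^2},\qquad|y_u-y_I|\le A\La^{-\delta}\ \text{ outside }\mathcal B_I.
\end{equation}
Fix a family $S'$ and a level $r\le1-\delta$, and put $r_+=r+1/K$. For the cells $I'\in S'$ with $r(I,I')=r$, consider the condition
\begin{equation}\label{barrier}
\int_{r_+}^{r'}(d_{S'}-\sigma_{I'}^2)\ge-\delta^2\qquad\text{for all levels }r'\ge r_+.
\end{equation}
By \eqref{reg}, the integral changes by $o(1)$ as $I'$ moves within an interval of level $\min(r'+1/K,1)$. So for each $r'$ only $\lesssim\La^{\int_{r_+}^{r'}d_{S'}}$ cells need to be tested. By \eqref{two} and Lemma \ref{tame}, the event that \eqref{barrier} fails for some $I'$ has $\Psi_I$-weighted probability $\lesssim q\La^{-\delta^2}$.

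Let $0\le\Theta_{I'}\le1$ be tame. Choose it to equal $1$ when \eqref{barrier} holds, and $0$ when \eqref{barrier} fails with $2\delta^2$ in place of $\delta^2$. The supports of the $u_{I'}$ have bounded overlap. Hence Lemma \ref{second}, \eqref{two} and \eqref{reg} give
\begin{equation*}
\M\Big[\Psi_I\Big(\sum_{I'}\Theta_{I'}y_{u_{I'}}\Big)^2\Big]\lesssim q\max_{\sigma'}\La^{2w_{S'}+2\int_0^r\sigma_*+\int_{r_+}^1(d_{S'}+2\sigma'-\sigma'^2)},
\end{equation*}
where $\sigma'$ satisfies \eqref{barrier} with $3\delta^2$ in place of $\delta^2$. By Lemma \ref{var} and \eqref{extremal}, the right side is $\lesssim q\La^{2m+4\delta}=qA^2\La^{-16\delta}$. Sum over the $\La^{o(1)}$ choices of $S'$ and $r$, and restore the discarded cells. Chebyshev's inequality then proves \eqref{far}.

\subsection{Sign changes}
Define
\begin{equation*}
H=\sum_{I\in\cH}\Psi_Iy_I,\qquad H_+=\sum_{I\in\cH}\Psi_I|y_I|,\qquad\bar H(t)=\La^b\int_0^{\La^{-b}}H(t+x)\,dx.
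\end{equation*}
By \eqref{near}, $\M[H_+]\gtrsim QA$. We show that $\M|\bar H|$ is much smaller.

By Lemma \ref{second}, $\M[\bar H^2]$ equals
\begin{equation*}
2\pi c_X\,\E\int\Big(\La^b\int_0^{\La^{-b}}\sum_{I\in\cH}\Psi_{\sigma,I+x}\,u^I(h-x)\,dx\Big)^2|F(h)|^2\,dh+O(\La^{-90}).
\end{equation*}
For a given $h$, at most $O(\La^{\int_{\max(b,s)}^1d})$ cells occur. Each occurs for a proportion $O(\La^{b-1+\delta})$ of the values of $x$. Cauchy's inequality and \eqref{near} thus give
\begin{equation*}
\M[\bar H^2]\lesssim\La^{b-1+\delta+\int_{\max(b,s)}^1d}\,QA^2.
\end{equation*}
Put $r=\min(b,s)$ and fix $h_0\in J$. If $\bar H\ne0$, then \eqref{reg} forces $\int_0^r\sigma_{h_0}\ge ar-O(\e)$. This event has probability $\lesssim\La^{-a^2r}$. By Cauchy's inequality, \eqref{b} and \eqref{Q},
\begin{equation}\label{cancel}
\M|\bar H|\lesssim\Big(\La^{-a^2s+\delta-\int_b^1(1-d)}Q\Big)^{1/2}A\le\La^{-\delta}QA.
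\end{equation}

Suppose that $G_z$ has no sign change within $2\La^{-b}$ of $t$. By \eqref{reduce} and \eqref{far}, there is a single sign such that $\pm y_I(t+x)\ge-2A\La^{-\delta}$ whenever $0\le x\le\La^{-b}$ and $t+x\notin\mathcal B_I$. The mean of $H_+$ over $[t,t+\La^{-b}]$ is then at most $|\bar H(t)|$ plus the mean of
\begin{equation*}
\sum_{I\in\cH}\Psi_I\big(4A\La^{-\delta}+2|y_I|\one_{\mathcal B_I}\big).
\end{equation*}
By \eqref{near} and \eqref{far}, this last sum has average $\lesssim\La^{-\delta^2/2}QA$.

Let $\mathcal E$ be the set of $t$ within $3\La^{-b}$ of a sign change of $G_z$. Translating $t$ by a bounded amount alters our averages negligibly. Comparing with \eqref{cancel}, we conclude that
\begin{equation}\label{onE}
\M[\one_{\mathcal E}H_+]\gtrsim QA.
\end{equation}

Finally, \eqref{two} and \eqref{tail} give
\begin{equation*}
\M\Big[\Big(\sum_{I\in\cH}\Psi_I\Big)^2\Big]\lesssim Q\max_{r\ge s}\La^{\int_r^1(d-\sigma^2)}\le Q.
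\end{equation*}
Two applications of Cauchy's inequality show that the left side of \eqref{onE} is $\lesssim(\M[\one_{\mathcal E}]Q)^{1/4}Q^{1/2}A$. Hence $\M[\one_{\mathcal E}]\gtrsim Q$. The number of sign changes in $[T,2T]$ is therefore
\begin{equation*}
\gtrsim T\La^bQ\ge T\La^{4a-(C+121)\delta},
\end{equation*}
by \eqref{Q} and \eqref{exponent}. Since $\La=L^{1-O(1/K)}$, and $\delta$ and $\e$ are arbitrarily small, Theorem \ref{lower} follows.\qed

\section{Large combinations that oscillate slowly}
In this section and the next, $16\mid K$ and the density of $t/T$ is positive on $[1,2]$. Fix a real $x_0$ and a level $b$ with $|b-4a|\le1/K$.

For each level $0<\tau\le\frac1{16}$, let $\ell$ be the least level with $\ell\ge(b+3\tau)/4$. Put $J_\tau=\La^\ell/B$. For $0\le j<J_\tau$, define
\begin{equation*}
x_j=x_0+j\La^{-\ell},\qquad v_{\tau,j}(h)=\La^b\phi\big(\La^b(h-x_j)\big),\qquad Y_{\tau,j}=y_{v_{\tau,j}}.
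\end{equation*}
Let $V=\max_{\tau,j}|Y_{\tau,j}|/J_\tau$. We show that $V$ is rarely much smaller than $\La^a$, even when the Euler product is large at another point.

\begin{lemma}\label{mask}
Fix $\lambda\ne x_0$. For $|\nu|\le3$, put $\Theta=\phi(\log|F(\lambda)|-\nu\log\La)$. Let $\mathcal F_\tau$ be the event $V<\La^{a-7\tau/4-C\e}$, where $C$ is a suitable absolute constant. Then
\begin{equation*}
\M[\Theta\one_{\mathcal F_\tau}]\lesssim\La^{-\tau-\nu^2}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $\cH$ now be the set of points of $x_0+\La^{-1}\mathbb Z$ in the intervals $[x_j,x_j+\La^{-b})$. For $h\in\cH$, let $Y_h$ be the corresponding $Y_{\tau,j}$, and put $y_h=y_{\psi_\La(\cdot-h)}$.

Let $\sigma$ equal $0$ on $(0,\tau]$, $\frac12$ on $(\tau,b]$ and $1$ on $(b,1]$. Define $\Psi_h$ by \eqref{Psi}, omitting the factors with $k\le\tau K$. Put $q=\La^{-\int_0^1\sigma^2}$ and $A=\La^{\int_0^1\sigma}$. Write $F=F_\flat F_\sharp$, where $F_\flat=\prod_{k\le\tau K}F_k$.

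\emph{Counting pairs.} Suppose that $|h-h'|\ge\La^{-r}$, or that $r=1$. Since $\lambda$ is at distance $\gg1$ from $\cH$, \eqref{laplace} gives
\begin{equation}\label{pair}
\E[\Theta\Psi_h\Psi_{h'}]\lesssim\La^{-\nu^2}q^2\La^{\int_0^r\sigma^2}.
\end{equation}
For $r\ge\tau$, the proportion of pairs in $\cH$ with $|h-h'|\le\La^{-r}$ is
\begin{equation*}
\lesssim\La^{-\min(r,\ell)-\max(r-b,0)}\le\La^{-\tau-\int_0^r\sigma^2}.
\end{equation*}
Call a pair \emph{close} if $|h-h'|\le B^3\La^{-\tau}$. Take the least permitted $r$ in \eqref{pair} for each pair. These bounds then sum to $\lesssim\La^{-\tau-\nu^2}(q|\cH|)^2$ over the close pairs, and to $\lesssim\La^{-\nu^2}(q|\cH|)^2$ over all pairs.

\emph{The smallest primes.} The average of $\log|F_\flat(h)|$ over $\cH$ is a sum of independent centred terms under $\E$. The squares of their maxima have sum
\begin{equation*}
\ll1+|\cH|^{-2}\sum_{h,h'}\log\frac1{\max(|h-h'|,\La^{-\tau})}\ll\log B.
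\end{equation*}
Take moments of order $\asymp\log\La$. For a large absolute $C_1$, the average is at least $-\frac12C_1\e\log\La$, outside a set of negligible probability under $\M$. By regularity, a proportion $\gg1$ of $\cH$ then has $|F_\flat(h)|\ge\La^{-C_1\e}$.

Let $0\le\vartheta_h\le1$ be a smooth cutoff in $\log|F_\flat(h)|$. Choose it to equal $1$ in this range, and $0$ when $|F_\flat(h)|\le\La^{-C_1\e}/e$. Thus $\sum\vartheta_h\gg|\cH|$ outside a negligible set. Define
\begin{align*}
\omega_h&=\vartheta_h\Psi_h|F_\flat(h)|^{-2},\qquad H_h=\omega_hy_hY_h,\\
\xi_h&=2\pi c_X\La^b\,\Psi_h\int\psi_\La(x-h)|F_\sharp(x)|^2\,dx.
\end{align*}
The weight $\La^{-2C_1\e}\omega_h$ is tame. The mean $\bar\xi=\E[\xi_h]$ is independent of $h$, and equals $\La^{b-1+O(\e)}qA^2$. By regularity,
\begin{equation}\label{xi}
\omega_hC\big(\psi_\La(\cdot-h),v_{\tau,j}\big)=\vartheta_h\xi_h\big(1+O(\La^{-1/2})\big).
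\end{equation}
We claim that
\begin{equation}\label{variance}
\M\Big[\Theta\Big(\sum_{h\in\cH}(H_h-\vartheta_h\bar\xi)\Big)^2\Big]\lesssim\La^{-\tau-\nu^2}(|\cH|\bar\xi)^2.
\end{equation}
We expand the square and treat close and distant pairs separately.

\emph{Close pairs.} The terms containing $\bar\xi$ are $\lesssim\La^{-\nu^2}\bar\xi^2$ for each pair, by Lemma \ref{second}. In $\M[\Theta H_hH_{h'}]$, write each $v_{\tau,j}$ as $\La^{b-1}$ times a sum of $O(\La^{1-b})$ local functions. The weights $\omega_h,\omega_{h'}$ cancel the four factors $|F_\flat|$, by \eqref{reg}. Lemma \ref{fourth}(ii) leaves two configurations.

In the first, both local functions lie within $O(1/\La)$ of $\{h,h'\}$. The contribution is $\lesssim\La^{2b-2}A^4\E[\Theta\Psi_h\Psi_{h'}]$.

In the second, $h-h'\ll1/\La$, and both local functions lie within $O(1/\La)$ of a common cell $x$. There are $\lesssim\La^{1-r}$ cells at distance about $\La^{-r}$ from $h$, where $b-1/K\le r\le1$. For each of them,
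\begin{equation*}
\E[\Theta\Psi_h|F_\sharp(x)|^2]\lesssim\La^{-\nu^2}q\La^{2\int_0^r\sigma+1-r}\lesssim\La^{-\nu^2}qA^2\La^{r-1}.
\end{equation*}
The contribution is therefore $\lesssim\La^{2b-2}A^4\La^{-\nu^2}q$.

In both cases we obtain $\La^{2b-2}A^4$ times the bound \eqref{pair}. The sum over close pairs is thus acceptable in \eqref{variance}.

\emph{Distant pairs.} By Lemma \ref{second}, Lemma \ref{fourth}(ii), (iii) and \eqref{xi}, such a pair contributes
\begin{equation}\label{distant}
\E\big[\Theta\vartheta_h\vartheta_{h'}(\xi_h-\bar\xi)(\xi_{h'}-\bar\xi)\big],
\end{equation}
with an error $\lesssim\La^{-1/2-\nu^2}\bar\xi^2$.

Apply Fourier--Laplace inversion to every factor $\phi$. Use the line with real part $2\nu$ for $\Theta$, and the line with real part $2\sigma(k)-2$ for the $k$th factor of $\Psi_h$ and of $\Psi_{h'}$. The transforms decay rapidly, so the imaginary parts may be restricted to $[-B,B]$. Each of $\Theta,\xi_h,\xi_{h'}$ becomes an integral of exponentials of linear forms in the $P_k$.

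Average over the blocks $k>\tau K$, using the complex form of \eqref{laplace} and \eqref{cov}. The mean of a product of these exponentials is the product of their means, times
\begin{equation*}
1+O\big(B^2|h-h'|^{-1}\La^{-\tau}\big).
\end{equation*}
The main terms cancel in \eqref{distant}. In the error terms, replace the exponents by their real parts. The total tilt on block $k$ in $\xi_h$ is then $2\sigma(k)$, so the integrated absolute values are $\lesssim\La^{-\nu^2}\bar\xi^2$. Thus \eqref{distant} has modulus $\lesssim|h-h'|^{-1}\La^{-\tau-\nu^2}\bar\xi^2$. The sum of $|h-h'|^{-1}$ over distant pairs is $\ll|\cH|^2B\log\La$. This proves \eqref{variance}.

\emph{Conclusion.} Put $U=\sum\omega_h|y_h|$. Use $2|y_hy_{h'}|\le y_h^2+y_{h'}^2$, Lemma \ref{second} and \eqref{pair}. These give
\begin{equation*}
\M[\Theta U^2]\lesssim\La^{-\nu^2}(q|\cH|A)^2.
\end{equation*}
Outside a set of $\Theta$-weighted probability $\lesssim\La^{-\tau-\nu^2}$, we therefore have both $\sum H_h\gg|\cH|\bar\xi$ and $U\le\La^{\tau/2}q|\cH|A$. Hence
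\begin{equation*}
\max_j|Y_{\tau,j}|\ge U^{-1}\sum_hH_h\gtrsim\La^{b-1-\tau/2}A=\La^{b/2-\tau}.
\end{equation*}
Dividing by $J_\tau\le\La^{(b+3\tau)/4}$ gives $V\gtrsim\La^{a-7\tau/4}$.
\end{proof}

\begin{lemma}\label{ratio}
Fix a non-empty finite set of shifts $\lambda\ne x_0$. Put $Z_\lambda(t)=\sup_{|x|\le1/L}|Z(t+\lambda+x)|$ and $R=1+\sum_\lambda Z_\lambda$. Then
\begin{equation*}
\M[\min(1,R/V)]\lesssim\La^{-a^2}.
\end{equation*}
\end{lemma}
\begin{proof}
It suffices to treat one $\lambda$. Consider the weights $\Theta$ with $\nu\log\La\in\mathbb Z$ and $|\nu|\le3$. Their sum is at least $1$ outside a set of probability $O(\La^{-8})$. So $\mathcal F_{1/16}$ has probability $\lesssim\La^{-1/16}\le\La^{-a^2}$.

Let $\mathcal F_0$ be the whole space, and let $0\le\tau<\frac1{16}$. On $\mathcal F_\tau\setminus\mathcal F_{\tau+1/K}$ we have $V\gtrsim\La^{a-7\tau/4}$. There we use $\min(1,x)\le x^{2a}$.

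Lemma \ref{fourth}(i) gives $\M[\Theta Z_\lambda^4]\lesssim\La^{4\nu-\nu^2}$. By H\"older's inequality and Lemma \ref{mask},
\begin{equation*}
\M[\Theta\one_{\mathcal F_\tau}R^{2a}]\lesssim\La^{-\tau}+\La^{2a\nu-\nu^2-\tau(1-a/2)}\lesssim\La^{a^2-\tau(1-a/2)}.
\end{equation*}
Multiplying by $\La^{-2a(a-7\tau/4)}$ gives $\La^{-a^2-\tau(1-4a)}\le\La^{-a^2}$. Now sum over $\nu$ and $\tau$.
\end{proof}

\section{Proof of Theorem \ref{upper}: Sharpness of the exponent}
We construct a random positive measure $\mu$ in stages. All variables denoted by $g$ are independent and uniform on $[1,2]$. Begin with a mass $g_0$ at $0$, and put $T_0=1$.

At stage $k$, take $K=16k$. Choose $x_0\in(0,\epsilon_0)$ different from the finitely many shifts already used. Then choose a small $\gamma_k>0$, and finally a large $T=T_k>2T_{k-1}$. Add to $\mu$ a Riemann sum, with mesh $T^{-2}$, for the measure
\begin{equation*}
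\gamma_k\sum_{\tau,j}g_{k,\tau,j}\,J_\tau^{-1}v_{\tau,j}(h)\,dh.
\end{equation*}
Its total mass is $O(K\gamma_k)$ with an absolute constant. We take $\gamma_k$ so small that this mass is less than $2^{-k-2}\epsilon_0/T_{k-1}$.

Let the $\lambda_j$ be the non-zero atoms of $\mu$, and put $c_j=e^{\pi\lambda_j/4}\mu(\{\lambda_j\})/g_0$. These satisfy the size conditions of the theorem.

Let $f(t)$ be the value of \eqref{pert} at $\frac12+it$, multiplied by $g_0/W(t)$, where $z=0$. Fix $k$, and form $R$ from the shifts used before stage $k$. The later stages have total mass at most $1/T$. So \eqref{reduce} gives, for $T\le t\le2T$,
\begin{equation}\label{f}
\begin{gathered}
f(t)=\gamma_kY(t)+O\Big(1+\sum_\lambda|Z(t+\lambda)|\Big),\\
Y:=\sum_{\tau,j}g_{k,\tau,j}Y_{\tau,j}/J_\tau.
\end{gathered}
\end{equation}

Divide $[T,2T]$ into equal windows $\mathcal W$ of length between $1/(2L)$ and $1/L$. Let $R_{\mathcal W}$ be the least power of $2$ exceeding $C(1+\sum_\lambda\sup_{\mathcal W}|Z(t+\lambda)|)$. By \eqref{f}, we can choose $C\ge1$, independent of $T$, so that $|Y|\le R_{\mathcal W}$ at every zero of $f$ in $\mathcal W$. Also $R_{\mathcal W}\ll R(t)$ for $t\in\mathcal W$. A window containing a zero is of one of two kinds.

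\emph{First kind: $|Y|\le3R_{\mathcal W}$ throughout $\mathcal W$.} Fix $t\in\mathcal W$, and vary only the variable $g$ whose coefficient attains $V(t)$. The probability of this event is then seen to be $\ll\min(1,R(t)/V(t))$. By Lemma \ref{ratio}, the expected proportion of such windows is $\lesssim\La^{-a^2}$.

\emph{Second kind: $|Y|$ takes both values $R_{\mathcal W}$ and $3R_{\mathcal W}$ in $\mathcal W$.} Group the windows into intervals of length $\asymp\La^{-b}/B$. By Markov's inequality, we may discard a proportion $O(\La^{-2})$ of the windows and assume that $R_{\mathcal W}\le\La^5$ and $\int_{-2}^2|Z(t+h)|\,dh\le\La^5$.

Then $Y^{(n)}\ll_n\La^{bn+6}$ on the interval concerned. Hence $Y$ is within $\frac12$ of its Taylor polynomial of degree $7K$ there. In a window of the second kind, this polynomial is non-constant and takes a value $\pm2R_{\mathcal W}$. There are $O(\log\La)$ such values, and each is taken at most $7K$ times. So the proportion of windows of the second kind is $\lesssim\La^{b-1}\lesssim\La^{-a^2}$.

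It remains to bound the number $n(\mathcal W)$ of zeros in a window. The function $f$ extends holomorphically to a fixed neighbourhood of $[T,2T]$. For every $t\in\mathcal W$, Jensen's formula gives
\begin{equation*}
n(\mathcal W)\ll\log^+\max_{|w|\le3/L}|f(t+w)|+\log^+\frac1{|f(t)|}.
\end{equation*}
The maximum has mean $O(L)$ in $t$, by subharmonicity and the mean square of $\zeta$.

Also $f(t)-g_0Z(t)$ does not depend on $g_0$. Averaging over $g_0$ therefore bounds the $2K$th moment of the last term by $O(1+|\log|Z(t)||^{2K})$. By the work of Selberg and Tsang \cite[Chapter 5]{Ts}, for each fixed $K$,
\begin{equation*}
\int_T^{2T}\big|\log|\zeta(\tfrac12+it)|\big|^{2K}dt\ll_KT(\log\log T)^K.
\end{equation*}
Thus $n(\mathcal W)^{2K}$ has mean $O((\log\La)^{2K})$ over the windows and the variables $g$.

By H\"older's inequality, the expected number of zeros of $f$ in $[T,2T]$ is $\lesssim TL\La^{-a^2}$. All these estimates are uniform in the choices made at later stages. We may therefore fix $T_k$ so large that this expectation is at most $T_k(\log T_k)^{4a+C/\sqrt k}$, with $C$ absolute.

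By Fatou's lemma, almost surely the number of zeros is at most $T_k(\log T_k)^{4a+o(1)}$ along a subsequence. Theorem \ref{lower} supplies the matching lower bound.\qed

\section{Concluding remarks}
Two properties were used in Section 4. The weight $W(t)$ is locally close to an exponential, and $\mu$ is a finite real measure of compact support with an atom. Theorem \ref{lower} therefore also holds with $\Xi(t)$ in place of $\eta(\frac12+it)$. It also allows the additional factors $1/\cosh\pi t$ and $|\Gamma(\frac14+\frac{it}2)|^2$, which occur in the generalizations of the formulas of Hardy and Ferrar in \cite{D}.

Theorem \ref{upper} is proved for $z=0$ and along a sparse sequence of heights. We do not know whether every combination has a positive proportion of its zeros on the critical line along some other sequence of heights. The construction uses infinitely many shifts, so it does not rule out a positive proportion for each finite combination.

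These theorems give nothing new about the zeros of $\zeta(s)$ itself. They also leave open the convergence of the series of Ramanujan, Hardy and Littlewood discussed in \cite{D}.

\begin{thebibliography}{99}
\bibitem{AF} L. Alp\"oge and R. Furman, \emph{More than two thirds of the zeta zeros are simple and on the critical line}, arXiv:2608.13637.
\bibitem{ABH} L.-P. Arguin, D. Belius and A. J. Harper, \emph{Maxima of a randomized Riemann zeta function, and branching random walks}, Ann. Appl. Probab. \textbf{27} (2017), 178--215.
\bibitem{ABR} L.-P. Arguin, P. Bourgade and M. Radziwi\l\l, \emph{The Fyodorov--Hiary--Keating conjecture. I}, arXiv:2007.00988.
\bibitem{DG} B. Derrida and E. Gardner, \emph{Solution of the generalised random energy model}, J. Phys. C \textbf{19} (1986), 2253--2274.
\bibitem{D} A. Dixit, \emph{Analogues of the general theta transformation formula}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{143} (2013), 371--399.
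\bibitem{DKMZ} A. Dixit, R. Kumar, B. Maji and A. Zaharescu, \emph{Zeros of combinations of the Riemann $\Xi$-function and the confluent hypergeometric function on bounded vertical shifts}, J. Math. Anal. Appl. \textbf{466} (2018), 307--323.
\bibitem{DRRZ} A. Dixit, N. Robles, A. Roy and A. Zaharescu, \emph{Zeros of combinations of the Riemann $\xi$-function on bounded vertical shifts}, J. Number Theory \textbf{149} (2015), 404--434.
\bibitem{FHK} Y. V. Fyodorov, G. A. Hiary and J. P. Keating, \emph{Freezing transition, characteristic polynomials of random matrices, and the Riemann zeta function}, Phys. Rev. Lett. \textbf{108} (2012), 170601.
\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, London, 1974.
\bibitem{Ha} G. H. Hardy, \emph{Sur les z\'eros de la fonction $\zeta(s)$ de Riemann}, C. R. Acad. Sci. Paris \textbf{158} (1914), 1012--1014.
\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{The zeros of Riemann's zeta-function on the critical line}, Math. Z. \textbf{10} (1921), 283--317.
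\bibitem{Har} A. J. Harper, \emph{The typical size of character and zeta sums is $o(\sqrt x)$}, arXiv:2301.04390.
\bibitem{HY} C. P. Hughes and M. P. Young, \emph{The twisted fourth moment of the Riemann zeta function}, J. Reine Angew. Math. \textbf{641} (2010), 203--236.
\bibitem{Re} I. Rezvyakova, \emph{On the zeros of linear combinations of $L$-functions of degree two on the critical line. Selberg's approach}, arXiv:2501.00551.
\bibitem{R} P. Ribeiro, \emph{Estimates for the number of zeros of shifted combinations of completed Dirichlet series}, arXiv:2401.02813.
\bibitem{RY} P. Ribeiro and S. Yakubovich, \emph{Certain extensions of results of Siegel, Wilton and Hardy}, arXiv:2304.09545.
\bibitem{S} A. Selberg, \emph{On the zeros of Riemann's zeta-function}, Skr. Norske Vid.-Akad. Oslo I (1942), no.~10.
\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Clarendon Press, Oxford, 1986.
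\bibitem{Ts} K.-M. Tsang, \emph{The distribution of the values of the Riemann zeta-function}, Ph.D. thesis, Princeton University, 1984.
\end{thebibliography}
\end{document}
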